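\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\A{\mathbf{A}}
\def\G{\mathbf{G}}
\def\J{\mathbf{J}}
\def\M{\mathbf{M}}
\def\PP{\mathbf{P}}
\def\R{\mathbf{R}}
\def\UU{\mathbf{U}}
\def\V{\mathbf{V}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\wt{\widetilde}
\def\op{\mathrm{op}}
\def\F{\mathrm{F}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Two Point Function of Ising Spin Glasses at High Temperature: General Graphs, General Disorder and the Optimal Rate}
\author{Claude}
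\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the correlation matrix $\M$ of a zero field Ising spin glass on an arbitrary $d$-regular graph with $N$ vertices satisfies
\[ \|\M-(1+\beta^2-\beta\G)^{-1}\|_{\op}\le \frac{C}{(1-\beta)^{3}}\sqrt{\frac{\log N}{d}}+\frac{C}{(1-\beta)^{5}}\frac{\log N}{d} \]
with high probability, provided $d(1-\beta)^3\ge C\log N$. The result covers general variance profiles and non-Gaussian couplings $\G$. For fixed $\beta<1$, the rate and the condition on $d$ are optimal. For the Sherrington-Kirkpatrick model, we find the exact tail condition under which the left hand side vanishes as $N\to\infty$, and we show that this convergence breaks down at $1-\beta=N^{-1/6+o(1)}$.
\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

Let $N\ge2$ and let $\G=(g_{ij})_{1\le i,j\le N}$ be a real symmetric random matrix with zero diagonal. For $0<\beta<1$ we put $\J=\beta\G$ and define
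\[ H_N(\sigma)=\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad Z_N=\sum_{\sigma\in\{-1,1\}^N}e^{H_N(\sigma)},\qquad \langle f\rangle=\frac1{Z_N}\sum_\sigma f(\sigma)e^{H_N(\sigma)}. \]
The subject of this paper is the matrix $\M=(\langle\sigma_i\sigma_j\rangle)_{1\le i,j\le N}$.

In the Sherrington-Kirkpatrick (SK) model, the $g_{ij}$, $i<j$, are independent centered Gaussians of variance $1/N$, and the theory of Thouless, Anderson and Palmer \cite{TAP} predicts that $\M$ is close to a resolvent of $\G$. Brennecke, Schertzer, Xu and Yau \cite[Theorem 1.1]{BSXY} confirmed this. For fixed $\beta<1$, they proved that
\be\label{eq:BSXY} \|\M-\PP\|_{\F}\to0\qquad\text{and}\qquad \cE_N:=\|\M-(1+\beta^2-\beta\G)^{-1}\|_{\op}\to0 \ee
in probability. Here the norms are the Frobenius and operator norms, $P_{ii}=1$, and $P_{ij}$ is the sum of $\prod_{e\in\gamma}J_e$ over the self-avoiding paths $\gamma$ from $i$ to $j$. We set $\cE_N=\infty$ if the inverse does not exist.

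The proof of \eqref{eq:BSXY} uses that the suitably normalized partition function is of order one \cite{ALR}, which is not available on general graphs. We give a different proof, which is quantitative in $N$ and $1-\beta$ and needs no assumption on the geometry. Suppose that the $g_{ij}$, $i<j$, are independent and centered with variances $s_{ij}$, and that for some $1\le d\le N$
\be\label{eq:ass} \sum_j s_{ij}\le1,\qquad s_{ij}\le \frac1d,\qquad \bE|g_{ij}|^k\le s_{ij}\Big(\frac kd\Big)^{k/2-1}\quad(k=3,4,\dots). \ee
For Gaussian entries, the third condition follows from the second. Other examples are random couplings $\pm d^{-1/2}$ on a graph of maximal degree $d$, or on the Erd\H{o}s-R\'enyi graph with edge probability $d/N$. The entries need not have symmetric laws. We write
\[ \delta=1-\beta,\qquad \V=\mathrm{diag}\Big(\sum_j s_{ij}\Big)_{1\le i\le N},\qquad \A=1+\beta^2\V-\beta\G,\qquad \R=\A^{-1}. \]

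\begin{theorem}\label{thm:main}
For every $K\ge1$ there is a constant $C_K$ with the following property. Assume \eqref{eq:ass} and $d\delta^3\ge C_K\log N$. Then
\be\label{eq:mainF} \bE\,\|\M-\PP\|_{\F}^2\le C_K\,\frac{N}{\delta^{7}d^{2}}. \ee
Moreover, with probability at least $1-N^{-K}$, the matrix $\A$ is invertible, $\|\R\|_{\op}\le C_K\delta^{-2}$, and
\be\label{eq:main} \|\M-\R\|_{\op}\le C_K\bigg(\frac1{\delta^{3}}\sqrt{\frac{\log N}{d}}+\frac1{\delta^{5}}\frac{\log N}{d}\bigg). \ee
\end{theorem}

The second theorem shows that this is sharp with respect to the degree, the disorder and the temperature. Convergence is always meant in probability.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Fix $\beta\in(0,1)$. Let the $g_{ij}$ be independent centered Gaussians of variance $1/d$ on the edges of an arbitrary $d$-regular graph, and zero elsewhere. There is $c_\beta>0$ such that for large $N$
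\[ \bP\Big(\cE_N\ge c_\beta\min\big(1,\sqrt{(\log N)/d}\,\big)\Big)\ge c_\beta. \]
Consequently, $\cE_N\to0$ if and only if $d/\log N\to\infty$.
\item[(ii)] Fix $\beta\in(0,1)$. Let $g_{ij}=\xi_{ij}/\sqrt N$, where the $\xi_{ij}$ are i.i.d.\ copies of a fixed variable $\xi$ with $\bE\xi=0$ and $\bE\xi^2=1$. Then $\cE_N\to0$ if and only if $t^4\,\bP(|\xi|>t)\to0$ as $t\to\infty$.
\item[(iii)] Consider the SK model with $\delta\to0$ and $N\delta^4\to\infty$. There is a universal $c>0$ such that $\bP(\cE_N\ge c\,\delta^{-3}N^{-1/2})\ge c$ for large $N$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item[1)] In the SK model we can take $d=N$, and $\V=1-1/N$. On the event in Theorem \ref{thm:main}, replacing $\V$ by $1$ changes $\R$ by $O(\delta^{-4}N^{-1})$, so \eqref{eq:main} also bounds $\cE_N$. For fixed $\beta$, the rates in \eqref{eq:BSXY} are therefore $O(N^{-1/2})$ and $O(\sqrt{(\log N)/N})$. Furthermore, $\cE_N\to0$ if $\delta\gg((\log N)/N)^{1/6}$, and this fails if $N^{-1/4}\ll\delta=O(N^{-1/6})$. A factor $\sqrt{\log N}$ remains between \eqref{eq:main} and Theorem \ref{thm:sharp}\,(iii), and we do not close this gap.

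\item[2)] The natural scale of $\|\R\|_{\op}$ is $\delta^{-2}$. By \eqref{eq:main}, $\delta^2\|\M-\R\|_{\op}\to0$ whenever $d\delta^3\gg\log N$. For the SK model this reaches the critical window up to a factor $(\log N)^{1/3}$. In that window, $\delta=aN^{-1/3}$, the statement $\delta^2\cE_N\to0$ is false. Indeed, by the Tracy-Widom law for the largest eigenvalue of $\G$ (see \cite{LY}), the matrix $1+\beta^2-\beta\G$ has an eigenvalue in $(-\delta^2,0)$ with probability bounded away from zero. In that case $\cE_N\ge\delta^{-2}$, because $\M\ge0$.

\item[3)] For the SK model at fixed $\beta<1$, El Alaoui and Gaitonde \cite{EG} showed that $\bE\|\M\|_{\op}=O(1)$. Norm bounds with external field are proved in \cite{BXY}. Du, Huang, Mohanty and Rajaraman \cite{DHMR} obtained $\|\M\|_{\op}=O(1)$ with probability $1-N^{-K}$, and boundedness in probability also follows from the spectral gap announced in \cite{OAI}. The authors of \cite{DHMR} record the belief that $\|(1+\beta^2-\beta\G)\M-1\|_{\op}=O(N^{-1/2})$, and they report an unpublished argument for a bound of this type. Our results give this rate up to a factor $\sqrt{\log N}$, which cannot be removed.

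\item[4)] Hachem \cite{Ha} studies the free energy and the magnetizations for sparse variance profiles, under a stronger high temperature condition. We know of no earlier version of \eqref{eq:BSXY} for general graphs. The tail condition in Theorem \ref{thm:sharp}\,(ii) is the one that Lee and Yin \cite{LY} found for edge universality of Wigner matrices.
\end{itemize}

The proof starts from the observation that, since $\sigma_i^2=1$, the entries of $\M$ solve the closed system
\be\label{eq:ode} \partial_{J_{ik}}M_{ij}=M_{kj}-M_{ki}M_{ij}\qquad(j,k\ne i). \ee
We use \eqref{eq:ode} twice. First, it shows that the Taylor coefficients of $\M$ at $\J=0$ are dominated by the number of certain walks. A moment method then compares the Taylor polynomial $\wt\M$, of degree about $\delta^{-1}\log N$, with $\PP$ and $\R$. Second, \eqref{eq:ode} is stable. Up to a tiny error, $\Delta=\M-\wt\M$ satisfies
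\[ Z_N^{-1}\partial_{J_{ik}}(Z_N\Delta_{ij})=\Delta_{kj}-\Delta_{ik}\wt M_{ij}. \]
The Brascamp-Lieb inequality for the Gaussian measure weighted by $Z_N^{-2}$ turns this into a contraction with factor close to $\beta$. Thus $\Delta$ is tiny, and no information on the size or the zeros of $Z_N$ is needed.

Several of our tools come from earlier work. Helmuth \cite{He} gives a different expansion of Ising observables, in non-backtracking walks. Chebyshev expansions, and the counting of walks by contracting chains of edges, are used for random matrices in \cite{FS,EK,LZ}. The comparison with a small Wigner matrix in Appendix \ref{appx} is an idea of Bandeira and van Handel \cite{BvH}. The Brascamp-Lieb inequality is applied to tilted spin glass disorder in \cite{AL,EA}, among others. We pass to non-Gaussian couplings by Lindeberg's method, see \cite{Ch}.

Section \ref{sec:setup} contains the walk estimates and the reduction from $\M$ to $\wt\M$. Theorems \ref{thm:main} and \ref{thm:sharp} are deduced in Sections \ref{sec:main} and \ref{sec:sharp}.

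\section{Setup and Reduction Step}\label{sec:setup}

We assume \eqref{eq:ass} in this section. The letters $C,c$ denote positive universal constants whose values may change, and $\|\cdot\|_p$ is the $L^p$ norm with respect to the disorder.

A \emph{walk} $\omega:i\to j$ of length $|\omega|=n$ is a sequence $i=\omega_0,\dots,\omega_n=j$ in $\{1,\dots,N\}$ with $\omega_t\ne\omega_{t+1}$. It is \emph{closed} if $i=j$, and \emph{self-avoiding} if its vertices are distinct. Its graph consists of the edges it traverses, and $g^\omega=\prod_t g_{\omega_t\omega_{t+1}}$. At a time $0<t<n$, the walk \emph{turns} if $\omega_{t-1}=\omega_{t+1}$, and it \emph{crosses} the vertex $\omega_t$ otherwise. We call $\omega$ \emph{admissible} if it crosses each of its vertices other than $i,j$ at least once.

Let $\M^{(n)}$ be the homogeneous part of degree $n$ of the Taylor series of $\M$ at $\J=0$.

\begin{lemma}\label{lm:taylor}
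There are deterministic weights $w_*(\omega)\in[-1,1]$ such that for $n\ge1$
\[ M^{(n)}_{ij}=\beta^n\sum_{\omega:i\to j,\ |\omega|=n}w_*(\omega)\,g^\omega. \]
We have $w_*=1$ on self-avoiding walks. We have $w_*(\omega)=0$ if $\omega$ is closed, if $\omega$ is not admissible, or if the graph of $\omega$ has exactly one cycle and $\omega$ traverses each edge of this cycle once.
\end{lemma}

\begin{proof}
For a multigraph $m=(m_e)$, let $c_{ij}(m)$ be the coefficient of $\prod_eJ_e^{m_e}$ in $M_{ij}$. Let $W_{ij}(m)$ be the number of admissible walks $i\to j$ that traverse each edge $e$ exactly $m_e$ times. We prove
\be\label{eq:cW} |c_{ij}(m)|\le W_{ij}(m) \ee
by induction on $\sum_em_e$. This is clear if $i=j$ or $m=0$, so assume $i\neq j$ and $c_{ij}(m)\ne0$.

Changing the sign of all couplings at a vertex $k$ multiplies $M_{ij}$ by $-1$ if $k\in\{i,j\}$, and leaves it unchanged otherwise. Hence the vertices of odd degree in $m$ are exactly $i$ and $j$. Let $2a+1$ be the degree of $i$. Also, no vertex $k\notin\{i,j\}$ has exactly one neighbor in $m$: if only one coupling at $k$ is non-zero, summing over $\sigma_k$ shows that $M_{ij}$ does not depend on it.

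Let $e=\{i,k\}$ with $m_e\ge1$. Comparing coefficients in \eqref{eq:ode} gives
\[ m_e\,c_{ij}(m)=c_{kj}(m-1_e)-\sum_{m'+m''=m-1_e}c_{ki}(m')\,c_{ij}(m''). \]
Apply the induction hypothesis on the right, and concatenate the step $(i,k)$ with the walks being counted. The result is a walk $i\to j$ with multiplicities $m$ and first step $(i,k)$, which crosses all its vertices outside $\{i,j,k\}$. Let $W_k'$ be the number of such walks, and $W_k$ the number of admissible ones among them. Each such walk arises at most once from the first term, and at most once from the sum for each of its $a$ returns to $i$. Therefore $m_e|c_{ij}(m)|\le(a+1)W'_k$.

Suppose that one of these walks is not admissible. Then $k\ne j$ and the walk turns at every visit to $k$, so $m_e$ is even. As $k$ has a second neighbor, there is a first time $t$ with $\omega_t=k$ and $\omega_{t-1}\ne i$. Reverse the segment $\omega_1,\dots,\omega_t$. The new walk crosses $k$ exactly at the times $1$ and $t$, and it crosses every other vertex as often as before. It is thus admissible, and it determines the old walk. We conclude that $W_k'=W_k$ if $m_e$ is odd, and $W_k'\le2W_k$ if $m_e$ is even. In both cases
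\[ \lceil m_e/2\rceil\,|c_{ij}(m)|\le(a+1)W_k. \]
Summing over $k$ proves \eqref{eq:cW}, since $\sum_{e\ni i}\lceil m_e/2\rceil\ge a+1$.

Put $w_*(\omega)=c_{ij}(m)/W_{ij}(m)$ for admissible $\omega:i\to j$ with multiplicities $m$, and $w_*(\omega)=0$ otherwise. Closed walks have weight zero because $M_{ii}=1$. If the couplings are supported on a graph in which $i$ and $j$ are joined by a path of bridges, then $M_{ij}$ is the product of $\tanh J_e$ along this path. This gives $w_*=1$ on self-avoiding walks. It also gives the last claim. In that case, deleting the cycle from $m$ preserves the parity of all degrees, so $i$ and $j$ are joined by a path of bridges, and $M_{ij}$ does not depend on the couplings of the cycle.
\end{proof}

The resolvent has a similar expansion. Define
\be\label{eq:U} \UU_0=1,\qquad\UU_1=\G,\qquad\UU_{n+1}=\G\UU_n-\V\UU_{n-1}. \ee
We attach two random weights to a walk $\omega$. The first is $\phi_1(\omega)=g^\omega$ for admissible $\omega$, and $\phi_1(\omega)=0$ otherwise. The second, $\phi_2(\omega)$, is a sum over all sets of turning times of $\omega$ that contain no two consecutive times. The term for such a set is obtained from $g^\omega$ by replacing $g_{\omega_{t-1}\omega_t}g_{\omega_t\omega_{t+1}}$ with $-s_{\omega_t\omega_{t+1}}$ for each $t$ in the set. Distinguishing whether the set contains $t=1$, we recover the recursion \eqref{eq:U}, so that
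\[ (\UU_n)_{ij}=\sum_{\omega:i\to j,\ |\omega|=n}\phi_2(\omega). \]
Both weights are invariant under reversal of $\omega$, and both equal $g^\omega$ on self-avoiding walks.

Moments of such sums are indexed by the following objects. A \emph{circuit} is a closed walk cut into $q\ge2$ consecutive \emph{pieces} $\omega^1,\dots,\omega^q$ of positive length. The endpoints of the pieces are the \emph{junctions}, and $\cJ$ is the set of these vertices. Let $\ell$ be the total length, $v$ the number of vertices, and $\mu_e$ the number of traversals of an edge $e$ of the graph of the circuit. Let $t_u=\frac12\sum_{e\ni u}\mu_e$ be the number of visits to $u$. The \emph{excess} is
\be\label{eq:x} x=\frac\ell2-v+1=r+h=1+\frac12\sum_u(t_u-2)\in\tfrac12\mathbb Z, \ee
where $r$ is the number of edges outside a spanning tree and $h=\sum_e(\mu_e/2-1)$. We call a circuit \emph{proper} if
\begin{itemize}
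\item[(P1)] $\mu_e\ge2$ for all its edges;
\item[(P2)] whenever $u$ is a vertex of a piece but not one of its endpoints, either this piece crosses $u$, or $\mu_e\ge3$ for some $e\ni u$.
\end{itemize}
In a proper circuit, every $u\notin\cJ$ has $t_u\ge2$. If $t_u=2$, then $u$ has either a single edge, with $\mu_e=4$, or two edges with $\mu_e=2$. In the second case we call $u\notin\cJ$ \emph{regular}. By (P2), a regular vertex is crossed at one visit, and hence at both. The edges with $\mu_e=2$ split into \emph{chains}. These are paths whose inner vertices are regular and whose two ends, which may coincide, are not. The circuit runs through each chain twice, from end to end. Let $F$ be the number of chains.

Each unit of excess will cost a factor $1/d$, and each chain will contribute a factor $1/\delta$. The next lemma therefore determines the exponents in Theorem \ref{thm:main}.

\begin{lemma}\label{lm:structure}
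Consider a proper circuit with $q$ pieces, of which $z$ are closed and at least $k$ are not self-avoiding. Put $f_0=3|\cJ|+z/2-q-3$. Then $f_0\le2q-3$ and
\[ x\ge \frac k2,\qquad x\ge\frac q2+1-|\cJ|,\qquad F\le3x+f_0-(k-x)_+. \]
\end{lemma}

\begin{proof}
The bound on $f_0$ follows from $|\cJ|\le\max(q-z,1)$. The second bound on $x$ follows from \eqref{eq:x} and $\sum_{u\in\cJ}t_u\ge q$. We may assume that exactly $k$ pieces are not self-avoiding. Call an edge \emph{private} if $\mu_e=2$ and both traversals belong to the same piece. Let $\mathcal B$ be the set of pieces that are not self-avoiding and have no private edge, and let $b=|\mathcal B|$. The remaining claims follow from
\be\label{eq:two} x\ge k-b/2\qquad\text{and}\qquad F\le3x+f_0-b/2. \ee

\noindent\textbf{Step 1:} We prove the first inequality. Let $\Gamma$ be the graph formed by the junctions and the non-private edges. For a component $\cC$ of $\Gamma$, define $x(\cC)=r(\cC)+h(\cC)$ as in \eqref{eq:x}. The edges that a piece traverses an odd number of times are not private, and they connect its endpoints. So all junctions, and all pieces in $\mathcal B$, lie in one component $\cC_0$.

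Fix a spanning tree of $\cC_0$. Then $2x(\cC_0)$ is the sum of $\mu_e-2$ over the tree edges and of $\mu_e$ over the other edges. Every piece in $\mathcal B$ uses a non-tree edge or repeats a tree edge. A non-tree edge is used by at most $\mu_e$ pieces. A non-private edge that is repeated within a piece has $\mu_e\ge3$, and is repeated by at most $\lfloor\mu_e/2\rfloor\le\mu_e-2$ pieces. Hence $x(\cC_0)\ge b/2$.

Every other component $\cC$ has $x(\cC)\ge1$. This is clear if it contains a cycle. If it is a tree, note that the edges of $\cC$ traversed an odd number of times by a given piece form a graph with even degrees, which must be empty. As the edges of $\cC$ are not private, they all have $\mu_e\ge4$.

Finally, consider one of the $k-b$ pieces $\omega^a$ with a private edge. Let $e_a$ be the number of its private edges and $v_a$ the number of its vertices outside $\Gamma$. By (P2), each of these vertices meets at least two of these edges. The first private edge of the piece has an endpoint in $\Gamma$. Thus $2e_a\ge2v_a+1$, that is, $e_a-v_a\ge1$. Altogether,
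\[ x\ge x(\cC_0)+\sum_{\cC\ne\cC_0}\big(x(\cC)-1\big)+\sum_a(e_a-v_a)\ge b/2+(k-b). \]

\noindent\textbf{Step 2:} We prove the second inequality. Let $\nu_u=0$ if $u$ is regular, and otherwise let $\nu_u\le t_u$ be the number of edges at $u$ with $\mu_e=2$. Let $j_u$ be the number of pieces that start at $u$. Let $b_u$ be the number of non-closed pieces in $\mathcal B$ whose first repeated vertex is $u$. Then $\sum\nu_u=2F$, $\sum j_u=q$ and $\sum b_u\ge b-z$. By \eqref{eq:x}, it suffices to show that
\[ \nu_u+b_u\le3(t_u-2)+(6-2j_u)\mathbf 1_{u\in\cJ}. \]
If $u\in\cJ$, each piece counted by $b_u$ visits $u$ at an inner time. So $b_u\le t_u-j_u$, and $\nu_u+b_u\le2t_u-j_u\le3t_u-2j_u$. If $u\notin\cJ$, then $b_u\le t_u/2$, and there are three cases.
\begin{itemize}
\item If $t_u\ge4$, then $\nu_u+b_u\le3t_u/2\le3(t_u-2)$.
\item If $t_u=3$, we only need to exclude $\nu_u=3$, $b_u=1$. In this case one piece would make four of the six traversals of the three edges at $u$, so it would have a private edge.
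\item If $t_u=2$, then $\nu_u=0$, and also $b_u=0$. Indeed, a piece that visits a regular vertex twice has a private edge, and if $u$ has only one neighbor, this neighbor is repeated before $u$ is. \qedhere
\end{itemize}
\end{proof}

Next, assign to each position $a=1,\dots,q$ one of the weights $\phi^a\in\{\phi_1,\phi_2\}$, and call $|\bE\prod_a\phi^a(\omega^a)|$ the \emph{value} of the circuit.

\begin{lemma}\label{lm:count}
A circuit of non-zero value is proper. Fix $q,n,x$, a starting vertex $i$ and a real number $0\le f\le3x+2q$. The total value of the proper circuits from $i$ with $q$ pieces of length at most $n$, with excess $x$ and with $F\le f$ is at most
\be\label{eq:count} C^{x+q}\Big(\frac{x+q}d\Big)^x\Big(\frac{qn}{x+q}\Big)^f. \ee
If the first piece is required to end at a given vertex $j\ne i$, the bound holds with an additional factor $1/d$.
\end{lemma}

\begin{proof}
If $\mu_e=1$, the product of the weights contains the factor $g_e$. If a piece with weight $\phi_2$ turns along an edge with $\mu_e=2$, it contains the factor $g_e^2-s_e$. In both cases the rest of the product is independent of $g_e$, so the value is zero. Together with the definition of $\phi_1$, this gives (P1) and (P2).

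At most $6h\le6x$ steps lie on edges with $\mu_e\ge3$. Hence, for a circuit of non-zero value, expanding the weights $\phi_2$ produces at most $2^{6x}$ terms. By H\"older's inequality, the expectation of each is at most $\prod_e\bE|g_e|^{\mu_e}$ in absolute value. By \eqref{eq:ass}, the value is at most
\[ 2^{6x}\,\Pi\,d^{-h}\prod_es_e,\qquad\text{where}\quad\Pi=\prod_e\mu_e^{\mu_e/2-1}. \]
The \emph{shape} of a circuit is its class under relabeling of the vertices. To sum over the circuits of one shape, bound $s_e$ by $1/d$ outside a spanning tree, and sum over the labels from the leaves to the root $i$, using $\sum_ks_{uk}\le1$. The result is at most $2^{6x}\,\Pi\,d^{-x}$. If $j$ is prescribed, also bound $s_e$ by $1/d$ for one tree edge between $i$ and $j$, and root the two remaining trees at $i$ and $j$.

It remains to sum $\Pi$ over the shapes. Shorten every chain with more than three edges to three edges. This preserves $x$ and $\Pi$, and gives a shape of length $\ell'\le6F+6x\le24(x+q)$. We show in Appendix \ref{appx} that
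\be\label{eq:shapes} \sum\Pi\le C^{\ell'}(\ell')^{x}, \ee
where the sum runs over the shapes of closed walks of length $\ell'$ and excess $x$ that satisfy (P1). Such a walk can be cut into pieces in at most $2^{\ell'}$ ways. So the shortened shapes contribute at most $C^{x+q}(x+q)^x$.

The original shape is determined by the shortened one and by the chain lengths. These are $F$ positive integers whose sum is at most $qn$. For $\lambda=(x+q)/(2qn)\le1$, the number of choices is at most
\[ e^{\lambda qn}(e^\lambda-1)^{-F}\le e^{x+q}\lambda^{-f}, \]
and \eqref{eq:count} follows.
\end{proof}

A \emph{walk matrix of order $n$} is a matrix of the form
\[ X_{ij}=\sum_{\omega:i\to j,\ 1\le|\omega|\le n}w(\omega)\phi(\omega), \]
with $\phi\in\{\phi_1,\phi_2\}$ and deterministic $w(\omega)\in[-1,1]$. We call it \emph{intersecting} if $w=0$ on self-avoiding walks. Both notions are preserved by transposition.

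\begin{prop}\label{prop:mom}
Let $\X,\Y$ be walk matrices of order $n$. For an integer $p\ge1$, put $\tau=(pn^3/d)^{1/2}$ and $\rho=\tau n^{-1/2}+\tau^2$.
\begin{enumerate}
\item[(a)] $\big\|\|\X\|_{\op}\big\|_{2p}\le CN^{1/(2p)}n^2e^{C\tau}$. If $\X$ is intersecting, this holds with an additional factor $\rho$.
\item[(b)] $\|X_{ij}\|_{2p}\le Cn^{-1}\tau e^{C\tau}$ for $i\ne j$.
\item[(c)] Let $p=1$. If $\X$ is intersecting, $\phi=\phi_1$, and $w$ vanishes wherever $w_*$ does, then $\bE\|\X\|_{\F}^2\le CNn^7d^{-2}e^{C\tau}$.
\item[(d)] Let $p=4$. If $\X$ is intersecting, then $\bE\|\X\Y\|_{\F}^4\le CN^2n^{10}\rho^4e^{C\tau}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q=2p$ and $\theta_x=q^3n^3d^{-1}(x+q)^{-2}$. Then $\theta_x\le2\tau^2$, and $\theta_x\le8(p\tau/y)^2$ for $0<y\le x$. Hence, for every $x_0\ge0$,
\be\label{eq:theta} \sum_{y\in\frac12\mathbb N_0}(C\theta_{x_0+y})^y\le\sum_{y\in\frac12\mathbb N_0}\frac{(C'p\tau)^{2y}}{(2y)!}=e^{C'p\tau}. \ee
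Consider a family of proper circuits from a given vertex, with $q$ pieces of length at most $n$. Assume that at least $k$ pieces are not self-avoiding, and that $f_0\le f_*$, where $k/2\le f_*\le2q$. By Lemma \ref{lm:structure}, we have $x\ge k/2$, and we may apply Lemma \ref{lm:count} with $f=3x+f_*-(k-x)_+\ge3x$. The circuits of excess $x$ have total value at most
\be\label{eq:term} C^q\,n^{f_*-(k-x)_+}(C\theta_x)^x. \ee
For $k/2\le x\le k$ we use $n^{x-k}\tau^{2x}=(\tau n^{-1/2})^{2k-2x}(\tau^2)^{2x-k}\le\rho^k$. For $x\ge k$ we use \eqref{eq:theta} with $x_0=k$. The total value of the family is therefore at most
\be\label{eq:master} C^qn^{f_*}\rho^ke^{Cp\tau}. \ee

For (a), apply \eqref{eq:master} to $\bE\,\mathrm{tr}(\X\X^T)^p$, with $f_*=2q$ and with $k=0$ or $k=q$.

For (b), expand $\bE(X_{ij}X^T_{ji})^p$. Here $z=0$ and $|\cJ|=2$. Lemma \ref{lm:structure} gives $x=p-1+y$ with $y\ge0$, and $F\le p+3y$. By the last statement of Lemma \ref{lm:count}, these circuits contribute at most $(Cqn/d)^p(C\theta_x)^y$. Now sum over $y$ with \eqref{eq:theta}.

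For (c), we claim that all circuits contributing to $\bE\,\mathrm{tr}\,\X\X^T$ have $x\ge2$. Then \eqref{eq:term} with $f_*=1$ and $k=2$ gives the bound $CNn\tau^4e^{C\tau}$, as required. Suppose that $x<2$. The edges with odd $\mu_e$ form a graph with even degrees. If it were non-empty, it would contain a cycle, and $r+h\ge5/2$. So $h$ is an integer, and either $r=0$ or $(r,h)=(1,0)$. The two pieces are admissible, not self-avoiding, and join the same vertices $i\ne j$. If the graph of a piece is a tree, it is therefore a path from $i$ to $j$, whose multiplicities are odd and not all equal to one. If $r=0$, this applies to both pieces, and $h\ge2$. If $(r,h)=(1,0)$, it applies to neither. Then both pieces traverse each edge of the unique cycle once, so $w_*$ vanishes on them. This proves the claim.

For (d), we have $\|\X\Y\|_{\F}^4\le N\sum_j(\Y^T\X^T\X\Y)_{jj}^2$. The $j$-th term is a sum over circuits with eight pieces that return to $j$ after the fourth. A half with $z'$ closed pieces has at most $(3-z')_+$ junctions other than $j$. Hence $3|\cJ|+z/2\le21$, and \eqref{eq:master} applies with $f_*=10$ and $k=4$.
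\end{proof}

We now fix the truncation. Let $T$ be a power of two such that
\be\label{eq:T} T\ge8\log N\qquad\text{and}\qquad\kappa:=\Big(\frac{T}{d\delta^3}\Big)^{1/2}\le c_0, \ee
where $c_0$ is a sufficiently small universal constant. Put $n_0=\lceil1/\delta\rceil$ and $L=Tn_0$, and note that $L\le N$. A quantity is \emph{negligible} if it is bounded by $N^Ce^{-cT}$, and we write $\varepsilon$ for any such quantity. Define
\[ \wt\M=\sum_{n=0}^L\M^{(n)},\qquad\wt\R=\sum_{n=0}^L\beta^n\UU_n, \]
and let $\wt\PP$ be defined like $\PP$, using only paths of length at most $L$.

\begin{cor}\label{cor:trunc}
Outside an event of negligible probability, we have
\be\label{eq:tr1} \|\wt\M-\wt\PP\|_{\op}+\|\wt\R-\wt\PP\|_{\op}\le C\delta^{-2}(\kappa\sqrt\delta+\kappa^2),\qquad\|\wt\R\|_{\op}\le C\delta^{-2}, \ee
\be\label{eq:tr2} |\wt M_{ij}|\le C\kappa\delta,\qquad|M^{(n)}_{ij}|\le C\kappa\delta\,e^{-3\delta n/4}\qquad(i\ne j,\ n\le L). \ee
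Moreover, for $n\le L+1$,
\be\label{eq:tr3} \big\|\|\M^{(n)}\|_{\op}\big\|_8+\big\|\|\beta^n\UU_n\|_{\op}\big\|_8\le N^Ce^{-\delta n/2},\qquad\bE\|\wt\M-\wt\PP\|_{\F}^2\le\frac{CN}{\delta^{7}d^{2}}. \ee
\end{cor}

\begin{proof}
Split the lengths $1,\dots,L$ into blocks indexed by $u\in\{1,2,4,\dots,T\}$. The first block is $[1,n_0]$, and the others are $(un_0/2,un_0]$. Since $\beta\le e^{-\delta}$, the contribution of block $u$ to each of $\wt\M$, $\wt\R$, $\wt\M-\wt\PP$ and $\wt\R-\wt\PP$ is $2e^{-u/2}$ times a walk matrix of order $un_0$. For the two differences, this matrix is intersecting.

Apply Proposition \ref{prop:mom}\,(a), (b) to block $u$ with $p=2T/u$. Then
\[ \tau\le4u\kappa,\qquad\rho\le Cu^2(\kappa\sqrt\delta+\kappa^2),\qquad N^{1/(2p)}e^{C\tau}\le e^{u/16}. \]
By Markov's inequality, a random variable exceeds $e^{u/16}$ times its $L^{2p}$ norm with probability at most $e^{-T/4}$. A union bound and summation over $u$ give \eqref{eq:tr1} and the first bound in \eqref{eq:tr2}. If $n$ lies in block $u$, then $\beta^{-n}\M^{(n)}$ is a walk matrix of order $un_0$, and the same argument gives $|M^{(n)}_{ij}|\le C\kappa\delta e^{-\delta n+u/8}$. As $u\le1+2\delta n$, this completes \eqref{eq:tr2}.

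The first bound in \eqref{eq:tr3} follows from (a) with order $n$ and $p=4$, for which $\tau\le C\kappa\delta n$. The second follows by applying (c) to each block, where $\tau\le4u\kappa$, and summing the $L^2$ norms.
\end{proof}

We come to the reduction step. It uses the Brascamp-Lieb inequality \cite[Theorem 4.1]{BL} in the following form. Let $\nu$ be a probability measure on $\mathbb R^n$ with density $e^{-W}$, where $W$ is smooth and $\nabla^2W\ge\mathrm{diag}(1/a_k)$ for some $a_k>0$. Then every smooth $U\in L^2(\nu)$ satisfies
\be\label{eq:BL} \mathrm{Var}_\nu(U)\le\sum_ka_k\int(\partial_kU)^2\,d\nu. \ee

\begin{prop}\label{prop:red}
Under \eqref{eq:ass} and \eqref{eq:T}, the quantity $\bE\|\M-\wt\M\|_{\F}^2$ is negligible.
\end{prop}

\begin{proof}
Consider the finite family of laws obtained from the law of $\G$ as follows: each entry is kept, or replaced by an independent centered Gaussian of the same variance, or replaced by zero. All these laws satisfy \eqref{eq:ass}, so Corollary \ref{cor:trunc} applies to them. The function $\Delta=\M-\wt\M$ of $\J$ does not depend on the law, and $\Delta_{ii}=0$. Let $\Lambda$ be the maximum of $\|\Delta_{ij}\|_2$ over all $i,j$ and all laws in the family. By \eqref{eq:tr3}, the $L^8$ norms of $\wt M_{ij}$ and $\Delta_{ij}$ are at most $N^C$. By H\"older's inequality, events of negligible probability therefore contribute negligible amounts below. Fix $i\ne j$ and a law in the family.

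\medskip
\noindent\textbf{Step 1:} Suppose that all non-zero entries in row $i$ are Gaussian, and condition on the couplings not involving $i$. As a function of $(J_{ik})_k$, the partition function $Z_N$ is even and log-convex. The probability measure $\nu$ whose density with respect to the law of $(J_{ik})_k$ is proportional to $Z_N^{-2}$ is thus even, and it satisfies \eqref{eq:BL} with $a_k=\beta^2s_{ik}$. The functions $M_{ij}$ and $\wt M_{ij}$ are odd in $(J_{ik})_k$, so $U=Z_N\Delta_{ij}$ has mean zero under $\nu$. We apply \eqref{eq:BL}, multiply by the normalizing constant of $\nu$, and average over the other couplings. This gives
\be\label{eq:BL2} \bE\Delta_{ij}^2\le\beta^2\sum_ks_{ik}\,\bE\big(\partial_{J_{ik}}\Delta_{ij}+M_{ik}\Delta_{ij}\big)^2. \ee
By \eqref{eq:ode}, we have $\partial_{J_{ik}}\wt M_{ij}=\wt M_{kj}-\wt M_{ik}\wt M_{ij}-Q_k$, where $Q_k$ collects the terms of degree at least $L$ in $\wt M_{kj}-\wt M_{ik}\wt M_{ij}$. By \eqref{eq:tr3} and $\delta L\ge T$, the norm $\|Q_k\|_2$ is negligible. Subtracting from \eqref{eq:ode} yields
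\[ \partial_{J_{ik}}\Delta_{ij}+M_{ik}\Delta_{ij}=\Delta_{kj}-\Delta_{ik}\wt M_{ij}+Q_k. \]
By \eqref{eq:tr2}, the right hand side has $L^2$ norm at most $(1+C\kappa\delta)\Lambda+\varepsilon$. For small $c_0$, it follows from \eqref{eq:BL2} that
\be\label{eq:gauss} \bE\Delta_{ij}^2\le(1-\delta/2)\Lambda^2+\varepsilon. \ee

\noindent\textbf{Step 2:} We show that replacing one coupling $\xi=J_{ik}$ by a centered Gaussian of the same variance changes $\bE\Delta_{ij}^2$ by at most
\be\label{eq:swap} Cs_{ik}d^{-1/2}\Lambda^2+\varepsilon. \ee
Let $\J^0$ be $\J$ with this coupling set to zero. Put $\mathbf m=(M_{ij},M_{kj},M_{ik})$, and define $\wt{\mathbf m}$ in the same way from $\wt\M$. Since $e^{\xi\sigma_i\sigma_k}$ is proportional to $1+\sigma_i\sigma_k\tanh\xi$,
\be\label{eq:Phi} M_{ij}(\J)=\Phi\big(\xi,\mathbf m(\J^0)\big),\qquad\Phi(\xi,a_1,a_2,a_3)=\frac{a_1+a_2\tanh\xi}{1+a_3\tanh\xi}. \ee
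Let $\cG$ be the set of coupling matrices for which \eqref{eq:tr2} holds. By \eqref{eq:ass}, we have $\bP(|\xi|>1/3)\le3^T\kappa^{T-2}$. So, outside an event of negligible probability, $\J,\J^0\in\cG$ and $|\xi|\le1/3$. In that case, consider
\[ \lambda\mapsto\wt M_{ij}(\lambda\J)-\Phi\big(\lambda\xi,\wt{\mathbf m}(\lambda\J^0)\big),\qquad\lambda\in\mathbb C,\quad|\lambda|\le e^{\delta/2}. \]
On this disc $|\tanh(\lambda\xi)|\le1$, and by \eqref{eq:tr2} the off-diagonal entries of $\wt\M(\lambda\J)$ and $\wt\M(\lambda\J^0)$ are bounded by $C\kappa\le1/2$. The function is therefore analytic and bounded by $4$. By \eqref{eq:Phi}, it is $O(\lambda^{L+1})$ at the origin. The Schwarz lemma bounds its value at $\lambda=1$ by $4e^{-T/2}$. Hence
\[ \Big|\bE\Delta_{ij}^2-\bE\big[\mathbf 1_{\J^0\in\cG}\,\mathbf 1_{|\xi|\le1/3}\,\psi(\xi)\big]\Big|\le\varepsilon,\qquad\psi(\xi)=\Big(\Phi\big(\xi,\mathbf m(\J^0)\big)-\Phi\big(\xi,\wt{\mathbf m}(\J^0)\big)\Big)^2. \]
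The function $\Phi$ is smooth on $[-\frac13,\frac13]\times[-1,1]^3$. For $\J^0\in\cG$, the function $\psi$ and its first three derivatives are thus bounded on $[-\frac13,\frac13]$ by $CD$, where $D=|\mathbf m(\J^0)-\wt{\mathbf m}(\J^0)|^2$. It follows that for all real $\xi$
\[ \big|\mathbf 1_{|\xi|\le1/3}\,\psi(\xi)-\psi(0)-\psi'(0)\xi-\tfrac12\psi''(0)\xi^2\big|\le C|\xi|^3D. \]
Now $\xi$ is independent of $\J^0$, and $\bE|\xi|^3\le Cs_{ik}d^{-1/2}$. Also $\bE D\le3\Lambda^2$, because the law of $\J^0/\beta$ belongs to our family. As the replacement preserves the first two moments of $\xi$, we obtain \eqref{eq:swap}.

\medskip
\noindent\textbf{Step 3:} Replace the non-zero entries of row $i$ by Gaussians, one at a time. By \eqref{eq:gauss} and \eqref{eq:swap},
\[ \Lambda^2\le\big(1-\delta/2+Cd^{-1/2}\big)\Lambda^2+\varepsilon. \]
Since $d^{-1/2}\le\kappa\delta$, the factor on the right is at most $1-\delta/4$. As $1/\delta\le N$, we conclude that $\Lambda$ is negligible.
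\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Assume \eqref{eq:T}. It remains to remove the truncation from $\wt\PP$ and $\wt\R$. The weights of distinct self-avoiding paths from $i$ to $j$ are orthogonal in $L^2$, so
\be\label{eq:Ptail} \bE\|\PP-\wt\PP\|_{\F}^2\le N\sum_{n>L}\beta^{2n}\le\varepsilon. \ee
For the resolvent, the recursion \eqref{eq:U} gives
\[ \A\wt\R=1-\beta^{L+1}\UU_{L+1}+\beta^{L+2}\V\UU_L. \]
By \eqref{eq:tr3} and Markov's inequality, the last two terms have negligible norm outside an event of negligible probability. We use this together with $\|\wt\R\|_{\op}\le C\delta^{-2}$. If $T/\log N$ is large enough, a Neumann series shows that, outside such an event, $\A$ is invertible and
\be\label{eq:Rtail} \|\R-\wt\R\|_{\op}\le\varepsilon. \ee

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a power of two $T\in[C_1\log N,2C_1\log N]$, with $C_1=C_1(K)$ so large that the negligible quantities above are at most $N^{-K-10}$. If $C_K$ is large enough, then \eqref{eq:T} holds. Since $d\le N$, the bound \eqref{eq:mainF} follows from Proposition \ref{prop:red}, \eqref{eq:tr3} and \eqref{eq:Ptail}.

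By Proposition \ref{prop:red} and Markov's inequality, $\|\M-\wt\M\|_{\op}\le N^{-1}$ with probability at least $1-N^{-K-8}$. Combining this with \eqref{eq:tr1} and \eqref{eq:Rtail}, we obtain with probability at least $1-N^{-K}$ that $\|\R\|_{\op}\le C\delta^{-2}$ and
\[ \|\M-\R\|_{\op}\le C\delta^{-2}(\kappa\sqrt\delta+\kappa^2)+\frac2N\le C\bigg(\frac1{\delta^3}\sqrt{\frac Td}+\frac1{\delta^5}\frac Td\bigg).\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The lower bounds in (i) and (ii) come from the diagonal entries
\[ \zeta_i=\big((1+\beta^2-\beta\G)\M-1\big)_{ii}=\beta^2-\sum_kJ_{ik}M_{ik}. \]
Let $h_i=\sum_kJ_{ik}\sigma_k$, and let $\langle\cdot\rangle^{(i)}$ be the Gibbs measure of the system without spin $i$. Then
\be\label{eq:zeta} |\zeta_i|\le\Big(2+\Big(\sum_kJ_{ik}^2\Big)^{1/2}\Big)\cE_N,\qquad\zeta_i\le\beta^2-\log\langle\cosh h_i\rangle^{(i)}\le1. \ee
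The first bound is the Cauchy-Schwarz inequality. For the second, note that the convex function $t\mapsto\log\langle\cosh(th_i)\rangle^{(i)}$ vanishes at $0$ and has derivative $\sum_kJ_{ik}M_{ik}$ at $1$.

\begin{proof}[Proof of (i)]
Here $\V=1$, so Theorem \ref{thm:main} gives $\cE_N\to0$ if $d/\log N\to\infty$. For the lower bound, let $D_i=\sum_kg_{ik}^2$ and $t=c_1\min(1,\sqrt{(\log N)/d})$, with a small constant $c_1$. Rescaling the $\chi^2_d$ density gives
\[ \bP(D_i\le1-t)=(1-t)^{d/2}\,\bE\big[e^{t\chi_d^2/2}\,\mathbf 1_{\chi_d^2\le d}\big]\ge ce^{-Cdt^2}\ge cN^{-1/16}, \]
where we restricted the expectation to $\chi^2_d\ge d-\sqrt d$. Choose a set $I$ of $\lfloor N^{1/8}\rfloor$ vertices. If $d\le\sqrt N$, we can choose it so that it spans no edge. If $d>\sqrt N$, the sum of $g_e^2$ over the edges inside $I$ has mean at most $N^{1/4}/d=o(t)$. Without these edges, the sums $D_i$, $i\in I$, are independent. Hence the event $\mathcal A=\{\min_iD_i\le1-t/2\}$ has probability tending to one.

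Let $a$ be the value of $M_{ik}$ at $J_{ik}=0$. By \eqref{eq:Phi}, the average of $J_{ik}M_{ik}$ over the sign of $J_{ik}$ is
\[ J_{ik}\tanh(J_{ik})\,\frac{1-a^2}{1-a^2\tanh^2J_{ik}}\le J_{ik}^2. \]
So the conditional mean of $\zeta_i$, given all $|g_e|$, is at least $\beta^2(1-D_i)$. Let $i_*$ minimize $D_i$, and put $\zeta=\zeta_{i_*}\mathbf 1_{\mathcal A}$. Then $\bE\zeta\ge\beta^2t/4$ for large $N$, and $\zeta\le\min(1,3\cE_N)$ by \eqref{eq:zeta}.

Moreover, $\zeta\le C_\beta t$ with probability at least $1-1/N$. This follows from Theorem \ref{thm:main} with $K=1$ when it applies, and otherwise from the fact that $t$ is bounded below. Therefore
\[ \beta^2t/4\le\beta^2t/8+C_\beta t\,\bP(\zeta>\beta^2t/8)+1/N. \]
Since $1/N=o(t)$, the probability that $3\cE_N>\beta^2t/8$ is bounded below.
\end{proof}

\begin{proof}[Proof of (ii)]
Assume the tail condition and fix a small $\eta>0$. Put $\hat\xi_{ij}=\xi_{ij}\mathbf 1_{|\xi_{ij}|\le\eta\sqrt N}$ and $g'_{ij}=(\hat\xi_{ij}-\bE\hat\xi_{ij})/\sqrt N$. The variance of $g_{ij}'$ is $(1-o(1))/N\le1/N$. As $\bE|\xi|^3<\infty$, we have $\bE|g'_{ij}|^k\le C_\xi N^{-3/2}(2\eta)^{k-3}$ for $k\ge3$. With $d=(\log N)/(4\eta^2)$,
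\[ (k/d)^{k/2-1}=(2\eta)^{k-2}(k/\log N)^{k/2-1}\ge(2\eta)^{k-2}N^{-1/(2e)}. \]
Hence $\G'$ satisfies \eqref{eq:ass} for large $N$. Theorem \ref{thm:main} gives $\|\M'-\R'\|_{\op}\le C_\beta\eta$ and $\|\R'\|_{\op}\le C_\beta$ with probability tending to one.

By the tail condition, no entry is truncated with probability tending to one, and $\bE\hat\xi_{ij}=o(N^{-3/2})$. In that case $\sum_{i<j}|g_{ij}-g'_{ij}|=o(1)$. The ratio of the two Gibbs measures is then $e^{o(1)}$ uniformly, so $e^{-o(1)}\M'\le\M\le e^{o(1)}\M'$ as quadratic forms. Also $\|1+\beta^2-\beta\G-\A'\|_{\op}=o(1)$. Thus $\cE_N\le C_\beta\eta+o(1)$, and $\eta$ is arbitrary.

Conversely, suppose that $\inf_nt_n^4\,\bP(|\xi|>t_n)>0$ for some $t_n\to\infty$. Along $N=\lfloor(\beta t_n/12)^2\rfloor$, the probability $\pi=\bP(|J_{12}|>12)$ satisfies $\liminf N^2\pi>0$. For $i<j$, define the event
\[ \mathcal A_{ij}=\{|J_{ij}|>12\}\cap\Big\{\big\langle(h_i-J_{ij}\sigma_j)^2\big\rangle^{(i)}+\sum_{k\ne j}J_{ik}^2\le4\Big\}. \]
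The random variable in the second condition is independent of $J_{ij}$ and has mean at most $2$. So $\pi/2\le\bP(\mathcal A_{ij})\le\pi$, while two distinct such events occur together with probability at most $\pi^2$. By the second moment method, the probability that some $\mathcal A_{ij}$ occurs is bounded below. On $\mathcal A_{ij}$,
\[ \log\langle\cosh h_i\rangle^{(i)}\ge\langle|h_i|\rangle^{(i)}-\log2\ge|J_{ij}|-3, \]
and \eqref{eq:zeta} gives $\cE_N\ge(|J_{ij}|-4)/(|J_{ij}|+4)\ge1/2$.
\end{proof}

\begin{proof}[Proof of (iii)]
Take $d=N$, and choose $T$ as in Section \ref{sec:main} with $K=1$. Then $\kappa\to0$, $n_0\to\infty$ and $n_0^4=o(N)$. Put $\X=\wt\R-\wt\PP$. Let $Y_{ij}$ be the sum of $g^\omega$ over the self-avoiding walks $i\to j$ with $1\le|\omega|\le n_0$. We claim that
\be\label{eq:PZ} \bE\|\X\Y\|_{\F}^4\le Cn_0^{14}\qquad\text{and}\qquad\bE\|\X\Y\|_{\F}^2\ge cn_0^7. \ee
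For the first bound, split $\X$ into blocks as in Corollary \ref{cor:trunc} and apply Proposition \ref{prop:mom}\,(d). In block $u$ we have $\tau\le Cu\kappa$ and $\rho\le Cu^3n_0N^{-1/2}$, and the factor $e^{-u/2}$ makes the $L^4$ norms summable.

For the second bound, expand $\bE\,\mathrm{tr}(\X\Y\Y^T\X^T)$ into circuits, using the weight $\phi_2$ for all four pieces. By Wick's rule and inclusion-exclusion, $N^{\ell/2}\,\bE\prod_a\phi_2(\omega^a)$ counts the pairings of the steps in which paired steps use the same edge and no two consecutive steps of a piece are paired. So all terms are non-negative, and we may keep only the following ones.

Take a tree with leaves $a_1,\dots,a_4$ and two branch points $u,u'$, made of five paths that join $a_1$ and $a_2$ to $u$, $a_3$ and $a_4$ to $u'$, and $u$ to $u'$. Attach a cycle at an inner vertex of the path from $a_1$ to $u$. Let the pieces $a_1\to a_2\to a_3\to a_4\to a_1$ follow the tree, with the first and the last piece also running once around the cycle. This circuit has seven chains, and we let each of their lengths range over $[3,n_0/7]$. If there are $m\le n_0$ edges, then there are $m$ vertices and at least $N^m/2$ labelings. Each labeling contributes at least $\beta^{2n_0}N^{-m}\ge cN^{-m}$. This proves \eqref{eq:PZ}.

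By \eqref{eq:PZ} and the Paley-Zygmund inequality, $\|\X\Y\|_{\F}\ge cn_0^{7/2}$ with probability at least $c$. Next,
\[ \|(\R-\M)\Y-\X\Y\|_{\F}\le\big(\|\R-\wt\R\|_{\F}+\|\M-\wt\PP\|_{\F}\big)\|\Y\|_{\op}. \]
In probability, the first factor is $O(N^{-1/2}n_0^{7/2})$, by \eqref{eq:Rtail}, \eqref{eq:tr3} and Proposition \ref{prop:red}. The second is $O(n_0^2)$, by Proposition \ref{prop:mom}\,(a) with $p=T$. So the product is $o(n_0^{7/2})$. Finally, $\bE\|\Y\|_{\F}^2\le Nn_0$. By Markov's inequality, we obtain with probability bounded below that
\[ \|\M-\R\|_{\op}\ge\frac{\|(\R-\M)\Y\|_{\F}}{\|\Y\|_{\F}}\ge cn_0^3N^{-1/2}. \]
Replacing $\V=1-1/N$ by $1$ changes $\R$ by $O(\delta^{-4}N^{-1})=o(\delta^{-3}N^{-1/2})$, so the same bound holds for $\cE_N$.
\end{proof}

\appendix
\section{Proof of the Bound \eqref{eq:shapes}}\label{appx}

Write $\ell$ for $\ell'$. Let $\mathbf W$ be a symmetric $\ell\times\ell$ matrix with zero diagonal, whose entries above the diagonal are independent copies of $\chi|Z|$. Here $Z$ is standard Gaussian, and $\chi$ is independent of $Z$ and takes the values $2$ and $-1$ with probabilities $1/3$ and $2/3$. The entries are centered and subgaussian, and
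\[ \bE W_{12}^k\ge\bE|Z|^k\ge(k/C)^{k/2}\qquad\text{for all }k\ge2. \]
By \cite[Corollary 4.4.8]{Ve}, we have $\bP(\|\mathbf W\|_{\op}>C(\sqrt\ell+t))\le4e^{-t^2}$ for all $t>0$. Hence $\bE(\mathbf W^\ell)_{11}\le(C\sqrt\ell)^\ell$.

On the other hand, all terms in the expansion of $\bE(\mathbf W^\ell)_{11}$ into closed walks are non-negative. A shape with $v$ vertices that satisfies (P1) has $v-1\le\ell/2$. It therefore occurs $(\ell-1)\cdots(\ell-v+1)\ge(\ell/2)^{v-1}$ times, each time with expectation at least $C^{-\ell}\,\Pi$. For $v=\ell/2+1-x$, this gives
\[ \sum\Pi\le C^\ell\,\ell^{\ell/2-v+1}=C^\ell\ell^x. \]

\begin{thebibliography}{99}
\bibitem{ALR} M. Aizenman, J. L. Lebowitz, D. Ruelle. Some rigorous results on the Sherrington-Kirkpatrick spin glass model. \emph{Comm. Math. Phys.} 112 (1987).
\bibitem{AL} P. M. Aronow, P. Lopatto. Quantitative Parisi formulas and fluctuations in the Sherrington-Kirkpatrick model. arXiv:2609.09103.
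\bibitem{BvH} A. S. Bandeira, R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44 (2016).
\bibitem{BL} H. J. Brascamp, E. H. Lieb. On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976).
\bibitem{BSXY} C. Brennecke, A. Schertzer, C. Xu, H.-T. Yau. The two point function of the SK model without external field at high temperature. arXiv:2212.14476.
\bibitem{BXY} C. Brennecke, C. Xu, H.-T. Yau. Operator norm bounds on the correlation matrix of the SK model at high temperature. arXiv:2307.12535.
\bibitem{Ch} S. Chatterjee. A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34 (2006).
\bibitem{DHMR} H. Du, B. Huang, S. Mohanty, A. Rajaraman. Sampling from the Sherrington-Kirkpatrick model up to criticality. arXiv:2610.17717.
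\bibitem{EA} \emph{The Edwards-Anderson model in large dimension.} arXiv:2612.39737.
\bibitem{EG} A. El Alaoui, J. Gaitonde. Bounds on the covariance matrix of the Sherrington-Kirkpatrick model. arXiv:2212.02445.
\bibitem{EK} L. Erd\H{o}s, A. Knowles. Quantum diffusion and delocalization for band matrices with general distribution. \emph{Ann. Henri Poincar\'e} 12 (2011).
\bibitem{FS} O. N. Feldheim, S. Sodin. A universality result for the smallest eigenvalues of certain sample covariance matrices. \emph{Geom. Funct. Anal.} 20 (2010).
\bibitem{Ha} W. Hachem. The SK model with a sparse variance profile: free energy and AMP-based magnetization estimation at high temperature. arXiv:2604.25535.
\bibitem{He} T. Helmuth. Ising model observables and non-backtracking walks. arXiv:1209.3996.
\bibitem{LY} J. O. Lee, J. Yin. A necessary and sufficient condition for edge universality of Wigner matrices. \emph{Duke Math. J.} 163 (2014).
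\bibitem{LZ} D.-Z. Liu, G. Zou. Edge universality for inhomogeneous random matrices. arXiv:2508.17838.
\bibitem{OAI} OpenAI. A spectral gap throughout the high-temperature Sherrington-Kirkpatrick phase. Preprint, github.com/openai/math (2026).
\bibitem{TAP} D. J. Thouless, P. W. Anderson, R. G. Palmer. Solution of `Solvable model of a spin glass'. \emph{Philos. Mag.} 35 (1977).
\bibitem{Ve} R. Vershynin. \emph{High-Dimensional Probability.} Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
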